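# Quantum braid Floer homology converges to Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anghel and Juhász associate to a braid with knot closure a triply graded group qHFB, whose Euler characteristic specialises to the Alexander and Jones polynomials. They lift the Alexander specialisation to a spectral sequence converging to knot Floer homology. We lift the Jones specialisation: the same filtration gives a spectral sequence from qHFB to reduced Khovanov homology. It is defined over $\mathbb Z$ and for all braids, and it takes their distinguished class to Plamenevskaya's transverse invariant. We also compute qHFB for every braid. Its rank is a permanent, and the growth of the rank detects pseudo-Anosov dilatations.

## 1. Introduction

Let $\beta\in B_{n+1}$, $n\ge1$, have writhe $\mathrm{wr}$ and closure $K$. Write $\overline K$ for the mirror of $K$, $\mathbb F=\mathbb Z/2$, and $\sigma$ for the positive generator of $B_2$.

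### Previous results

When $K$ is a knot, Anghel and Juhász [AJ] turn Anghel's intersection model into a Heegaard diagram for $K$, with generator set $\mathcal I$. Besides the Alexander and Maslov gradings $A$ and $M$, they define a quantum grading $A^q=P+W$. They show that $(P,-W)$ is a bifiltration of the knot Floer complex, and let $\partial^q$ be the part of the differential that preserves it. Their main results are these.

* The homology $\mathrm{qHFB}(\beta)$ of $\partial^q$ is a triply graded braid invariant over $\mathbb F$, with a distinguished non-zero class $\Theta$.
* Its Euler characteristic satisfies $\Omega^q_\beta(X,1)=\Delta_K(X)$ and $\Omega^q_\beta(X,-X^{-1})=V_{\overline K}(X)$.
* The filtration $G=P-W$ gives a spectral sequence from $\mathrm{qHFB}(\beta)$ to $\widehat{\mathrm{HFK}}(K)$.

They compute the group for $\sigma^3$. The Jones polynomial enters only through the Euler characteristic, and they ask for a Markov-invariant Floer homology of their model that categorifies it.

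On the Khovanov side, the closest result is due to Droz and Wagner [DW]. They reduce the Khovanov complex to one generated by the intersection points of Bigelow's figure-eight model, following an observation of Manolescu [Ma]. Aganagić's Floer theory, which uses different Lagrangians, also gives Khovanov homology [LS]. Dowlin [Do] over $\mathbb Q$ and Nahm [Na] over $\mathbb F$ construct spectral sequences from reduced Khovanov homology to knot Floer homology. None of these results concerns qHFB or its bifiltration.

### New results

In §2 we single out a canonical *taut* diagram for $\beta$. From now on $\mathcal I$ denotes its generator set. The braid acts on the free group $\langle g_0,\dots,g_n\rangle$ by the Artin action, with $\sigma(g_0)=g_1$ and $\sigma(g_1)=g_1g_0g_1^{-1}$. Let $L_{kl}$ be the number of letters $g_l^{\pm1}$ in the reduced word $\beta(g_k)$.

**Theorem 1.** *Let $K$ be a knot. On the taut diagram, $\partial^q=0$. Hence $\mathrm{qHFB}(\beta)$ has basis $\mathcal I$, its gradings are given by the explicit formulas (2) and (3), and*
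$$\dim \mathrm{qHFB}(\beta)=\operatorname{per}\,(\delta_{kl}+L_{kl})_{1\le k,l\le n}.$$

These formulas make sense for every braid. We therefore extend the invariant to all braids, and to integer coefficients, by setting $\mathrm{qHFB}(\beta;\mathbb Z)=\mathbb Z\langle\mathcal I\rangle$. Let $\widetilde{\mathrm{Kh}}$ be Khovanov homology reduced at the outermost strand, normalised so that the unknot lies in bidegree $(0,0)$.

**Theorem 2.** *For every braid $\beta$, the group $\mathrm{qHFB}(\beta;\mathbb Z)$ carries a differential $\partial_{\rm Kh}$, depending only on $\beta$, with the following properties.*

1. *It has bidegree $(1,0)$ for the gradings*
$$i=2A-A^q-M,\qquad j=2(A-A^q),$$
*and its bigraded homology is $\widetilde{\mathrm{Kh}}(\overline K;\mathbb Z)$.*
2. *It respects the bifiltration $(P,-W)$ and strictly lowers $G$. So $G$ gives a spectral sequence, every page of which is a braid invariant, with*
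$$E^1=\mathrm{qHFB}(\beta),\qquad E^\infty=\operatorname{gr}_G\widetilde{\mathrm{Kh}}(\overline K).$$
*This holds over $\mathbb Z$ and over every field.*
3. *The class $\Theta$ is a cycle. Up to sign, it represents Plamenevskaya's reduced transverse invariant [Pl] of the mirror braid.*

The Floer spectral sequence also extends to links (Proposition 9). For knots, Theorem 2 and [Na] refine the rank inequality of [AJ] over $\mathbb F$ to
$$\dim\widehat{\mathrm{HFK}}(K)\le\dim\widetilde{\mathrm{Kh}}(\overline K)\le\dim\mathrm{qHFB}(\beta).$$

Let $\|\beta\|$ be the greatest length of the reduced words $\beta(g_k)$.

**Theorem 3.**

1. *For fixed $n$ and $r$, only finitely many $\beta\in B_{n+1}$ have $\dim\mathrm{qHFB}(\beta)\le r$.*
2. *If $\beta\in B_{n+1}$ is pseudo-Anosov with dilatation $\lambda$, then $(\dim\mathrm{qHFB}(\beta^k))^{1/k}\to\lambda^n$.*
3. *For $\beta\in B_N$ and any field, unreduced Khovanov homology satisfies $\dim\mathrm{Kh}(K)\le 2^N\|\beta\|^{\lfloor N/2\rfloor}$. The exponent is optimal for every $N\ge2$.*

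The differential $\partial_{\rm Kh}$ is combinatorial. The next statement shows that it cannot be replaced by an ordinary disc count for the Lagrangians of [AJ].

**Proposition 4.** *Suppose that, for each braid with knot closure, the vector space spanned by $\mathcal I$ has a differential that preserves the Jones grading $A-A^q$ and only joins points of opposite intersection sign. Then its homology is not Markov invariant.*

Any weighted count of index-one discs between oriented Lagrangians only joins points of opposite sign. So the question of [AJ] has a negative answer if one keeps their Lagrangians and Jones grading and uses such a count. Theorem 2 gives a Markov-invariant homology with the same generators and grading. We do not construct the geometric spectral sequence from Khovanov to knot Floer homology that [AJ] also ask for.

**Method.** The main step is Lemma 8, one inequality that controls both the Floer and the Khovanov differential. It uses the signs of Euler measures of regions, in the spirit of [SW]. The cancellation in §5.1 is a reduced version of the argument of [DW]. We reprove it because we need positivity in each region separately.

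## 2. The model

### 2.1. Diagrams and generators

Take points $z_0<\dots<z_n<0<w_n<\dots<w_0$ on the real axis of the unit disc, with $z_k=-w_k$. Call them *punctures*, and write $\mathbf z$ and $\mathbf w$ for the two sets. Let $a_k$ and $c_k$ be the lower and upper semicircles joining $z_k$ and $w_k$, both oriented anticlockwise.

Let $H$ be the closed left half-disc. Represent $\beta$ by a diffeomorphism $f$ supported in the interior of $H$, with $f(z_k)=z_{\pi(k)}$. Positive generators act by anticlockwise half twists, as in the examples of [AJ, §9]. Put $a'_k=f(a_k)$, taken transverse to the $c_l$, and
$$\Gamma=\bigcup_{k=0}^n(a'_k\cup c_k).$$

With the $c$-arcs on top, $\Gamma$ is a diagram of $K$, and its part in $H$ is a diagram of the tangle $\beta$. To see this, stack the $a_k$, the braid traced by an isotopy from the identity to $f$, and the $c_k$. Then drag the $a_k$ upwards along the isotopy. With the $a'$-arcs on top we get a diagram $\overline\Gamma$ of $\overline K$.

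Draw $\Gamma$ smooth at the punctures and with right angles at the crossings. At a crossing $v$, put $\varepsilon_v=1$ if the tangents to $(c,a')$ form a positive frame, and $\varepsilon_v=-1$ otherwise.

The *vertices* of $\Gamma$ are its crossings and punctures. The complementary regions have *corners* at both kinds of vertex. A *bigon* is a disc region with two corners. For $1\le k\le n$, let $R_k$ be the region containing the interval $(w_k,w_{k-1})$. Let $R_{n+1}$ be the region containing the origin.

Let $O_k$ be a thin disc neighbourhood of $c_k$, whose boundary $b_k$ meets the $a'$-arcs orthogonally. A *generator* is a tuple $x=(x_1,\dots,x_n)$ with $x_k\in b_k$ and one coordinate on each of $a'_1,\dots,a'_n$. A crossing of $a'_l$ with $c_k$ gives two points of $a'_l\cap b_k$, to the left and right of $c_k$. A common endpoint gives one point. Let $x^0_k$ be the point next to $w_k$. Then
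$$\Theta=[x^0],\qquad W(x)=\sum_{k:\,x_k=x_k^0}\bigl(3(n-k)+1\bigr).$$

For a knot, the Heegaard diagram of [AJ] is obtained by attaching a tube from $w_k$ to $z_{\pi(k)}$ for each $k\ge1$ and closing up $a'_k$ along it. Its basepoints are $w_0$ and $z_{\pi(0)}$.

### 2.2. Gradings

Let $D$ be a compactly supported planar 2-chain whose boundary runs from $x$ to $x^0$ along $a'_1,\dots,a'_n$ and back along $b_1,\dots,b_n$. It is unique up to adding multiples of the $O_k$.

For a finite set $Y$, let $n_Y(D)$ be the sum of the average multiplicities of $D$ at the points of $Y$. The Euler measure $e(D)$ is the total curvature of the smooth part of $\partial D$, divided by $2\pi$. Put $n_\Delta=n_x+n_{x^0}-e$. Choose $q_k\in R_k$ outside the discs $O_l$, and let $\mathbf q=\{q_1,\dots,q_n\}$. Then, evaluating on $D$,
$$\begin{aligned}
A(x)-A(x^0)&=n_{\mathbf z}-n_{\mathbf w},\\
P(x)-P(x^0)&=n_\Delta+n_{\mathbf q},\\
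M(x)-M(x^0)&=n_\Delta+2e-2n_{\mathbf w}.
\end{aligned}\tag{1}$$

Adding $O_k$ changes none of the right-hand sides. The first two formulas are in [AJ, §§6–7]. For the third, choose $D$ so that it extends over the tubes [AJ, §4]. The extension has Euler measure $e-2n_{\mathbf w}$. Now apply Lipshitz's formula [Li], which says that the Maslov index is $n_x+n_{x^0}$ plus the Euler measure.

The normalisations are
$$A(x^0)=\tfrac12(\mathrm{wr}+n),\qquad A^q(x^0)=\mathrm{wr}+n,\qquad M(x^0)=0.\tag{2}$$
The first two are in [AJ, §§6–7], and we prove the third below. When $K$ has several components, we take (1), (2) and $A^q=P+W$ as definitions.

**Lemma 5.** *If $K$ is a knot, then $M(x^0)=0$.*

*Proof.* The grading $M$ is computed in the diagram of $S^3$ with the single basepoint $w_0$. Let $\gamma_k\subset O_k$ be a circle that agrees with $b_k$ near $x^0_k$, encloses $w_k$ but not $z_k$, and meets the $a'$-arcs only at $x_k^0$.

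The indices $k_r=\pi^r(0)$, $1\le r\le n$, enumerate $1,\dots,n$. No tube is attached at $z_{k_1}$, so $b_{k_1}$ is isotopic to $\gamma_{k_1}$. For $r<n$, the tube at $w_{k_r}$ has its other foot at $z_{k_{r+1}}$. So a handleslide over $\gamma_{k_r}$ and an isotopy turn $b_{k_{r+1}}$ into $\gamma_{k_{r+1}}$.

These moves avoid $w_0$ and leave the curves unchanged near $x^0$. At each move, $x^0$ is therefore joined to its copy by a constant strip or a union of small triangles, of index zero and missing $w_0$. Hence its grading is unchanged. In the final diagram it is the only generator, so its grading is $0$. ∎

### 2.3. Taut diagrams

Call $\Gamma$ *taut* if no bigon lies in the interior of $H$.

**Lemma 6.** *Every braid has a taut diagram, unique up to isotopy preserving the $c_k$. In it, $|a'_k\cap b_l|=\delta_{kl}+L_{kl}$.*

*Proof.* The corners of a bigon in $H$ are two crossings, or a crossing and a puncture. Pushing its $a'$-side across it reduces the number of crossings. So a diagram with fewest crossings is taut.

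Cut $H$ along the $c_l$ to get a polygon. The $a'$-arcs become disjoint chords. Base the fundamental group of $H\setminus\mathbf z$ on the negative imaginary axis, and let $g_l$ be the anticlockwise generator dual to $c_l$. Reading the crossings of $a'_k$ from this axis to $z_{\pi(k)}$ gives a word $u_k$ with
$$\beta(g_k)=u_k\,g_{\pi(k)}\,u_k^{-1}.$$

If this expression is not reduced, some chord has both ends on one copy of some $c_l$, where the endpoint $z_l$ is allowed. An innermost such chord cuts off a bigon. So in a taut diagram the expression is reduced.

Thus $\beta$ determines the words $u_k$, and hence the number of chords joining any two sides or marked points of the polygon. These numbers determine the system of disjoint chords, and so the diagram. Finally, $L_{kl}$ is twice the number of crossings of $a_k'$ with $c_l$, plus $\delta_{l,\pi(k)}$. The common endpoint $w_k$ accounts for $\delta_{kl}$. ∎

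## 3. The gradings in terms of cycles

For a generator $x$, let $\bar x_k\in c_k$ be the vertex next to $x_k$. Let $Z_x$ be the 1-cycle that, for each $k\ge1$, follows $c_k$ from $w_k$ to $\bar x_k$ and then follows the $a'$-arc through $\bar x_k$ to its end. It is a sum of distinct edges of $\Gamma$, and $Z_{x^0}=0$.

Let $E_x$ be the winding number of $Z_x$, regarded as a function on regions. Extend it to edges and vertices by averaging over the adjacent sides or corners, and to finite sets by summing. We use the following notation.

* $T$ is the set of crossings among the $\bar x_k$, and $\varepsilon_T=\sum_{v\in T}\varepsilon_v$.
* $t=\sum_{v\in T}t_v$, where $t_v=1$ if the coordinate of $x$ at $v$ lies to the left of its $c$-arc, and $t_v=-1$ otherwise.
* $\omega$ is the sum of $\varepsilon_v$ over the crossings with all four edges in $Z_x$.
* $\rho$ is the rotation number of $Z_x$, viewed as a union of closed curves.
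* $\ell=E_x(\mathbf w)-E_x(\mathbf z)$.

For a function $E$ on the regions that vanishes on the unbounded one, put
$$Q(E)=\sum_{k=1}^nE(R_k),\qquad m(E)=E(R_{n+1}),$$
$$\hat e(E)=\sum_RE(R)\Bigl(\chi(R)-\tfrac14\#\{\text{corners of }R\}\Bigr).$$
Write $\delta=M-A$.

**Proposition 7.** *For every generator $x$,*
$$\begin{aligned}
A(x)&=A(x^0)+\tfrac12t-\ell,\\
A^q(x)&=A^q(x^0)-\omega-\rho,\\
M(x)&=\rho-\omega+\tfrac12(t-\varepsilon_T).
\end{aligned}\tag{3}$$
*Moreover,*
$$\begin{aligned}
P(x)-P(x^0)&=\delta(x)-\delta(x^0)+Q(E_x)-2\hat e(E_x),\\
W(x^0)-W(x)&=3Q(E_x)+m(E_x).
\end{aligned}\tag{4}$$

*Proof.* Write $Z=Z_x$ and $E=E_x$. The cycle $Z$ avoids $w_0$, and for $l\ge1$ it passes through $w_l$ exactly when $x_l\ne x_l^0$. Walking inwards along the positive real axis gives
$$E(R_k)=\#\{1\le l<k: x_l\neq x^0_l\}.\tag{5}$$
This implies the second formula of (4), and also $2E(\mathbf w)=2Q(E)+m(E)$.

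Next walk along $c_k$ from $w_k$ to $\bar x_k$. The value of $E$ changes by $-\varepsilon_v$ at each double point $v$ of $Z$. It changes by $-\varepsilon_v/4$ on arriving at $v\in T$. Hence
$$E(\bar x)=E(\mathbf w)-\omega-\tfrac14\varepsilon_T.\tag{6}$$

Suppose first that every $t_v=1$. Choose $D$ so that $\partial D$ is $Z$ with its $c$-parts pushed onto the left sides of the $b_k$. Let $Z$ contain $p$ points of $\mathbf w$ and $p'$ points of $\mathbf z$, so that $p-p'=|T|=t$. These punctures lie just to the right of $\partial D$. Next to each of them, $\partial D$ has a corner turning left. Next to $v\in T$ it has a corner turning through $\varepsilon_v\pi/2$. Therefore
$$n_{\mathbf w}=E(\mathbf w)-\tfrac p2,\qquad n_{\mathbf z}=E(\mathbf z)-\tfrac{p'}2,\qquad n_{\mathbf q}=Q(E),$$
$$n_{x^0}=E(\mathbf w)-\tfrac p4,\qquad n_x=E(\bar x)-\tfrac{p'}4,\qquad e=\rho-\tfrac14(p+p'+\varepsilon_T).$$
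With (6), this gives
$$n_\Delta=2E(\mathbf w)-\omega-\rho.\tag{7}$$
Substituting in (1), and using $A^q=P+W$, gives (3).

Moving one coordinate from the left of $c_k$ to the right subtracts from $D$ the two-cornered disc in $O_k$ that contains $z_k$. This lowers $n_{\mathbf z}$ by $1$ and lowers each of $e$ and $n_x$ by $\frac12$. It leaves $n_{x^0}$, $n_{\mathbf w}$ and $n_{\mathbf q}$ unchanged. So $A$ and $M$ drop by $1$, while $n_\Delta$, $P$ and $W$ are unchanged. Since $t$ drops by $2$, formulas (3) and (7) hold in general.

The edges of $Z$ have total curvature $2\pi(\rho-\varepsilon_T/4)$. Apply Gauss–Bonnet to each region, and recall that $\hat e$ also counts two corners at each puncture. This gives
$$2\hat e(E)=2\rho-\tfrac12\varepsilon_T-E(\mathbf w)-E(\mathbf z).$$
By (3) and (7), the right-hand side equals $\delta(x)-\delta(x^0)-n_\Delta$. The first formula of (4) now follows from (1). ∎

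## 4. The main inequality and the Floer differential

**Lemma 8.** *Let $\Gamma$ be taut. Suppose that $E_x\ge E_y$ on every region and that $\delta(x)-\delta(y)=1$. Then*
$$P(x)\ge P(y),\qquad W(x)\le W(y),\qquad G(x)>G(y).$$

*Proof.* The boundary of a region switches between $a'$-arcs and $c$-arcs at every corner. So each boundary component has a positive even number of corners. The weight $\chi(R)-\frac14\#\{\text{corners}\}$ of a bounded region is therefore $\frac12$ for a bigon, and at most $0$ otherwise.

By tautness, a bigon must be one of $R_1,\dots,R_{n+1}$. Both corners of a bigon lie on a single $c$-arc. For $k\le n$ the region $R_k$ has corners at $w_{k-1}$ and $w_k$, so it is not a bigon. Thus $E=E_x-E_y\ge0$ satisfies
$$2\hat e(E)\le m(E).$$
By (5), we also have $m(E)\le E(R_n)+1\le Q(E)+1$. Now (4) gives
$$P(x)-P(y)\ge 1+Q(E)-m(E)\ge0,$$
$$W(y)-W(x)=3Q(E)+m(E)\ge0.$$
Adding these gives $G(x)-G(y)\ge1+4Q(E)\ge1$. ∎

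**Proof of Theorem 1.** Suppose that $y$ occurs in the knot Floer differential of $x$. Then $\delta(x)-\delta(y)=1$, and there is a non-negative domain from $x$ to $y$ with multiplicity zero at $w_0$. Away from the tubes and a thin neighbourhood of $\Gamma$, its multiplicities are $E_x-E_y$. So $E_x\ge E_y$, and Lemma 8 gives $G(x)>G(y)$.

Since $\partial^q$ preserves $G$, it vanishes. By the invariance theorem of [AJ, §8.1], the taut diagram computes $\mathrm{qHFB}(\beta)$. Lemma 6 counts its generators. ∎

The same argument extends the Floer spectral sequence to links. Let $\mathbb V=\mathbb F^2$, with generators in $(A,M)$-degrees $(0,0)$ and $(-1,-1)$. Collapse the Alexander multigrading on link Floer homology to a single grading.

**Proposition 9.** *If $K$ has $\mu$ components, then $G$ gives a spectral sequence from $\mathrm{qHFB}(\beta)\otimes\mathbb V^{\otimes n}$ to $\widehat{\mathrm{HFL}}(K)\otimes\mathbb V^{\otimes(n+1-\mu)}$, up to an overall shift of $(A,M)$.*

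*Proof.* For $k\ge1$, let $\alpha_k$ bound a neighbourhood of $a'_k$ much thinner than the $O_l$. Then $(S^2,\{\alpha_k\},\{b_k\},\mathbf w,\mathbf z)$ is a multi-pointed Heegaard diagram for $K$. A periodic domain missing $\mathbf w$ is a combination of the differences between the disc inside $\alpha_k$ and $O_k$. If it is non-zero, it has both signs, so the diagram is admissible. The complex that blocks all basepoints has homology $\widehat{\mathrm{HFL}}(K)\otimes\mathbb V^{\otimes(n+1-\mu)}$ by [MOS, §2].

Each $x\in\mathcal I$ gives $2^n$ generators, by choosing a side of each $a'_k$. For the generators using only left sides, the relative gradings $A$ and $M$ are given by (1), with $\partial D$ pushed slightly to the left of the $a'$-arcs. A left point is joined to the corresponding right point by a two-cornered disc covering one point of $\mathbf z$. So switching one side lowers both $A$ and $M$ by $1$.

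The chain group is therefore $\mathbb F\langle\mathcal I\rangle\otimes\mathbb V^{\otimes n}$, and $\delta$ does not depend on the choice of sides. As in Theorem 1, Lemma 8 shows that the differential strictly lowers $G$. ∎

## 5. The Khovanov differential

### 5.1. Cancellation

The Khovanov complex of $\overline\Gamma$ has a basis of *states*. A state $s$ is a complete smoothing with each circle labelled $v_+$ or $v_-$. Orient the circles labelled $v_+$ anticlockwise and the others clockwise.

The homological grading is the number of 1-smoothings minus the number of negative crossings. The quantum grading is the homological grading plus the rotation number $\operatorname{rot}(s)$, plus a constant. In a 0-smoothing one turns left when passing from the over-strand to the under-strand. We order the crossings along $c_0,\dots,c_n$, which fixes the signs in the differential $d$.

Let $Z_s$ be the sum of the edges on which $s$ and $\Gamma$ have the same orientation. Since $2Z_s=s+\Gamma$, it is a cycle. Let $E_s$ be its winding number.

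The reduced complex $C$ is spanned by the states whose circle through $w_0$ is labelled $v_-$. The unbounded region lies to the right of $\Gamma$ at $w_0$, so this condition says that $w_0\notin Z_s$.

Call a crossing *good* for $s$ if $Z_s$ turns there from a $c$-arc onto an $a'$-arc. Call it *bad* if $Z_s$ turns from an $a'$-arc onto a $c$-arc. At a good or bad crossing, both smoothings are compatible with the edge orientations. At any other crossing exactly one is. So a state amounts to a cycle of distinct edges together with a smoothing at each crossing where the cycle turns.

**Lemma 10.** *If $s'$ occurs in $ds$, then $E_{s'}\le E_s$. The terms with $E_{s'}=E_s$ are exactly the changes from a 0-smoothing to a 1-smoothing at a bad crossing that keep all edge orientations. Each has coefficient $\pm1$.*

*Proof.* Up to a fixed function, $2E_s$ is the sum of the indicator functions of the insides of the circles, signed by their labels. The three circles in a merge or split have indicator functions $U$, $U'$ and $U+U'$, where $U,U'\ge0$ are non-zero. The table lists every non-zero term according to the value of $E_s-E_{s'}$.

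| Circles | $0$ | $U$ | $U'$ |
|---|---|---|---|
| $(U,U')\to U+U'$ | $++\to+$ | $+-\to-$ | $-+\to-$ |
| $(U+U',U')\to U$ | $-+\to-$ | $+-\to-$ | $++\to+$ |
| $U+U'\to(U,U')$ | $-\to--$ | $+\to-+$ | $+\to+-$ |
| $U\to(U+U',U')$ | $+\to+-$ | $+\to-+$ | $-\to--$ |

This proves the inequality. A term in the column $0$ keeps all edge orientations and lowers the rotation number by one. So it replaces two left turns by two right turns. In the 0-smoothing both arcs then run from the over-strand $a'$ to the under-strand $c$, and the crossing is bad.

Conversely, at a bad 0-smoothed crossing both arcs turn left. This determines the labels of the circles involved, so they are the labels in the column $0$. ∎

**Lemma 11.** *The states in $C$ with no bad crossing correspond bijectively to $\mathcal I$, with $Z_s=Z_x$.*

*Proof.* A cycle has no bad crossing exactly when its edges in each $c_k$ form an initial segment and its edges in each $a'_k$ form a final segment. These segments may be trivial. Since $w_0\notin Z_s$, they are trivial for $k=0$.

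The cycle condition says that the set of ends of the initial segments equals the set of starts of the final segments. So these cycles are exactly the $Z_x$, and their good crossings are the sets $T$. At $v\in T$, take the 1-smoothing if $t_v=1$ and the 0-smoothing if $t_v=-1$. ∎

Write $d=d_0+d_1$, where $d_0$ preserves $E_s$. By Lemma 10, $(C,d_0)$ is a direct sum of cubes. Their directions are the bad crossings, and all their edge maps are $\pm1$.

On a cube of positive dimension, let $h$ invert the edge maps at the first bad crossing, and let it vanish on states that are 0-smoothed there. Put $h=0$ on the zero-dimensional cubes, which span $\mathbb Z\langle\mathcal I\rangle$ by Lemma 11. Let $\iota$ and $\mathrm{pr}$ be the inclusion of this span and the projection onto it. The faces of the cubes anticommute, so
$$d_0h+hd_0=1-\iota\,\mathrm{pr},\qquad h^2=0,\qquad h\iota=0,\qquad \mathrm{pr}\,h=0.$$

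The map $hd_1$ strictly lowers $\sum_RE_s(R)$, so it is nilpotent. By the homological perturbation lemma,
$$\partial_{\rm Kh}=\mathrm{pr}\;d_1(1+hd_1)^{-1}\iota$$
is a differential on $\mathbb Z\langle\mathcal I\rangle$. The maps $(1+hd_1)^{-1}\iota$ and $\mathrm{pr}\,(1+d_1h)^{-1}$, with the homotopy $h(1+d_1h)^{-1}$, give a bigraded homotopy equivalence with $C$. None of these maps increases $E$ on any region. In particular,
$$y\text{ occurs in }\partial_{\rm Kh}x\quad\Longrightarrow\quad E_x\ge E_y.\tag{8}$$
By Lemma 6, $\partial_{\rm Kh}$ depends only on $\beta$.

### 5.2. Proof of Theorem 2

**Part 3.** We use the annular filtration, following Roberts [Ro]. Filter $C$ by $m(E_s)$, the winding number of $Z_s$ about the origin. The equivalence just constructed is filtered. By (5), the only generator in $\mathcal I$ with $m\le0$ is $x^0$. So $x^0$ spans a subcomplex and is a cycle.

The diagram $\overline\Gamma$ is related to the usual closed diagram of the mirror braid by Reidemeister moves inside $H$. The associated equivalences and homotopies are combinations of cobordisms supported in discs inside $H$ [BN]. Births and deaths there preserve $m$, and saddles do not increase it, by the table. So these maps are filtered, and they preserve the reduced complexes.

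In the closed braid diagram, every non-zero cycle $Z_s$ winds positively about the origin. So the only state with $m\le0$ is the oriented smoothing with all labels $v_-$. This is Plamenevskaya's cycle $\widetilde\psi$. A filtered homotopy equivalence restricts to a homotopy equivalence of the subcomplexes $m\le0$. Hence $x^0\mapsto\pm\widetilde\psi$.

**Part 1.** It remains to identify the Khovanov bidegree $(i,j)$ of the state $s$ corresponding to $x$. The cycle $\widetilde\psi$, and hence $x^0$, has bidegree $(0,-\mathrm{wr}-n)$. By (2), this agrees with the stated formulas.

A crossing $v$ has sign $-\varepsilon_v$ in $\overline\Gamma$. Its contribution to $i(x)$ is

* $0$ if $Z_x$ contains none or all of its edges;
* $-\varepsilon_v$ if $Z_x$ passes straight through along exactly one strand;
* $\frac12(t_v-\varepsilon_v)$ if $v\in T$.

Let $\eta$ be the sum of $\varepsilon_v$ over crossings of the second kind. Then $i(x)=-\eta+\frac12(t-\varepsilon_T)$.

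Walking through $v$ along a $c$-arc changes $E_x$ by $-\varepsilon_v/2$ times the number of $a'$-edges of $Z_x$ at $v$. Walking through $v$ along an $a'$-arc changes $E_x$ by $\varepsilon_v/2$ times the number of $c$-edges of $Z_x$ at $v$. The total change along all $c$-arcs is $-\ell$, and along all $a'$-arcs it is $\ell$. Subtracting gives $2\ell=\eta+\varepsilon_T+2\omega$. Therefore
$$i(x)=-2\ell+2\omega+\tfrac12(t+\varepsilon_T).$$
By (2) and (3), this equals $2A-A^q-M$.

Next compare $s$ with the state $s^0$ of $x^0$. Reversing the edges of $Z_x$ adds $2(\rho-\varepsilon_T/4)$ to the rotation number. At $v\in T$, both arcs of $s$ turn left if $t_v=1$ and right if $t_v=-1$, which contributes $t_v/2$. At every other crossing the two turns cancel. Thus
$$\operatorname{rot}(s)-\operatorname{rot}(s^0)=2\rho+\tfrac12(t-\varepsilon_T),$$
and so
$$j(x)-j(x^0)=t-2\ell+2\omega+2\rho.$$
By (3), this is the change in $2(A-A^q)$.

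**Part 2.** By part 1, $\delta=j/2-i$, so $\partial_{\rm Kh}$ lowers $\delta$ by one. By (8) and Lemma 8, it respects $(P,-W)$ and strictly lowers $G$. The filtration is finite, so it gives the stated spectral sequence. The filtered complex depends only on $\beta$, hence so does every page. ∎

**Example.** For $\sigma^3$ we have $L_{11}=4$, so the rank is $5$, as computed in [AJ, §9]. The gradings are as follows.

| $(A,A^q,M)$ | $(2,4,0)$ | $(2,3,1)$ | $(1,3,0)$ | $(0,3,-1)$ | $(-1,3,-2)$ |
|---|---|---|---|---|---|
| $(i,j)$ | $(0,-4)$ | $(0,-2)$ | $(-1,-4)$ | $(-2,-6)$ | $(-3,-8)$ |

The Floer differential cancels the first generator against the second. The differential $\partial_{\rm Kh}$ cancels the first against the third, leaving the reduced Khovanov homology of the left-handed trefoil.

**Proof of Proposition 4.** Both $\sigma$ and $\sigma^{-1}$ close to the unknot. By Lemma 6, $\sigma^{-1}$ has one generator and $\sigma$ has three. By (3), the latter have gradings $(1,2,0)$, $(0,1,0)$ and $(1,1,1)$.

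The intersection sign is $(-1)^M$ up to an overall sign [AJ, Proposition 1.6]. The first two generators have the same sign, and the third has a different Jones grading. So the differential vanishes for both braids, and the homologies have dimensions $3$ and $1$. ∎

## 6. Proof of Theorem 3

**Part 1.** Form a directed graph on $\{1,\dots,n\}$ with an edge $k\to l$ when $L_{kl}>0$. There are finitely many such graphs, so fix one. Order its strongly connected components $C_1,C_2,\dots$ so that no edge goes to an earlier component. An edge $k\to l$ inside a component lies on a simple directed cycle. That cycle contributes at least $L_{kl}$ to the permanent, so $L_{kl}\le r$.

We show by downward induction on $p$ that the arcs $a'_k$ with $k\in C_p$ lie in finitely many homotopy classes. Fix the arcs $a'_k$ for $k$ in later components. Together with the $c_l$ for $l\in C_1\cup\dots\cup C_p$, they give $n$ disjoint arcs in $H$ ending at distinct punctures. These cut $H$ into a once-punctured polygon.

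For $k\in C_p$, the arc $a'_k$ crosses this system at most $nr$ times. Each of its pieces is a simple arc in the once-punctured polygon, and there are finitely many types of such arcs. This completes the induction.

So there are finitely many possibilities for $\beta(g_1),\dots,\beta(g_n)$. These determine $\beta(g_0)$, because $\beta$ fixes $g_n\cdots g_0$. They therefore determine $\beta$, because the Artin action is faithful.

**Part 2.** We use two standard facts about pseudo-Anosov maps [FLP, Exposés 10–12]. First, $\limsup_k\|\beta^k\|^{1/k}\le\lambda$. Second, for essential simple closed curves $\gamma,\gamma'$, the $k$-th root of the geometric intersection number of $\beta^k\gamma$ and $\gamma'$ tends to $\lambda$.

Let $\gamma$ and $\gamma'$ be the inner boundaries of regular neighbourhoods in $H$ of $\partial H\cup a_l$ and $\partial H\cup c_l$. They are essential, since a pseudo-Anosov braid has $n\ge2$. Drawing $\beta^k\gamma$ and $\gamma'$ along the taut diagram gives at most $2L_{ll}(\beta^k)+2$ intersections. Hence $\liminf_kL_{ll}(\beta^k)^{1/k}\ge\lambda$. The claim follows from
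$$\prod_{l=1}^nL_{ll}(\beta^k)\le\dim\mathrm{qHFB}(\beta^k)\le(1+\|\beta^k\|)^n.$$

**Part 3.** Add a trivial outermost strand to $\beta$, so that the original strands are numbered $1,\dots,N$. The complex $C$ becomes the unreduced Khovanov complex of $\overline K$. Its associated graded complex for the filtration $m$ is the annular Khovanov complex [APS, Ro]. Let $h_m$ be the dimension of its homology at level $m$, that is, in annular degree $2m-N$.

By (5), a generator has level $m$ when exactly $m$ of its coordinates differ from those of $x^0$. The equivalence of §5.1 is filtered, so
$$h_m\le\sum_{|J|=m}\operatorname{per}(L_{kl})_{k,l\in J}\le\binom Nm\|\beta\|^m.$$
Here we bounded each permanent by the product of its row sums.

The non-zero annular edge maps involving circles around the origin are of two kinds:

* $v_\pm\otimes v_+\mapsto v_\pm$ and $v_\pm\mapsto v_\pm\otimes v_-$, where only the first tensor factor encircles the origin;
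* $v_\pm\otimes v_\mp\mapsto v_-$ and $v_+\mapsto v_+\otimes v_-+v_-\otimes v_+$, where both factors do.

Exchanging the labels on all circles around the origin commutes with these maps. This gives the well-known symmetry $h_m=h_{N-m}$. Therefore
$$\dim\mathrm{Kh}(K)=\dim\mathrm{Kh}(\overline K)\le\sum_m\binom Nm\|\beta\|^{\min(m,N-m)}\le2^N\|\beta\|^{\lfloor N/2\rfloor}.$$

For optimality, take $\beta=\sigma_1^k\sigma_3^k\cdots$ with $\lfloor N/2\rfloor$ factors. Then $\|\beta\|=2k+1$. The closure is a split union of $\lfloor N/2\rfloor$ torus links $T(2,k)$ and at most one unknot. Since $\dim\mathrm{Kh}(T(2,k))\ge k$, its Khovanov homology has dimension at least $k^{\lfloor N/2\rfloor}$. ∎
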